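\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde\varepsilon}
\newcommand{\kb}{\bar k}
\newcommand{\tb}{\bar t}
\newcommand{\lb}{\bar\ell}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\Bz}{\mathsf{B}}
\newcommand{\Cp}{C^{\bullet}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\br}[1]{\left(#1\right)}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
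\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Limit laws for the phase transitions in graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a fixed closed surface, orientable or not. We determine the limiting component structure of a uniformly random graph with $n$ vertices and $m$ edges that embeds in $S$. The results hold from the appearance of the giant component, $m-\frac n2=\omega(n^{2/3})$, through the second phase transition at $m=n+O(n^{3/5})$, and up to $m=n+o(n)$. The order and the excess of the giant component satisfy a joint local limit theorem in which the order is not Gaussian. The giant component has the full genus, and the other components converge to an explicit Poisson process. Both limits are the same for all surfaces and all these $m$. We also count the graphs up to a factor $1+o(1)$. This sharpens the main theorems of Kang, Mo{\ss}hammer, and Spr\"ussel and closes the gap between their range and the dense regime.
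\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background and motivation}

Erd\H{o}s and R\'enyi~\cite{ER} discovered that a uniformly random graph with $n$ vertices and $m$ edges acquires a giant component when $m$ passes $\frac n2$. This component is now understood very precisely: its order and size obey a joint Gaussian local limit theorem~\cite{PW,St}. Much less is known when the graph has to embed in a surface.

Fix a closed surface $S$ of Euler genus $h$, so that $h=2g$ for the orientable surface of genus $g$. Let $\cG_S(n,m)$ be the class of simple graphs on $\{1,\dots,n\}$ with $m$ edges that embed in $S$. Choose $G$ uniformly from this class and list its components as $H_1,H_2,\dots$ by decreasing order. Kang and {\L}uczak~\cite{KL} showed that on the sphere $G$ passes through two phase transitions. Kang, Mo{\ss}hammer, and Spr\"ussel extended this to higher genus.

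\begin{thm}[\cite{KMS}]\label{thm:old}
Let $S$ be orientable.
\begin{enumerate}
\item If $m-\frac n2=\omega(n^{2/3})$ and $\limsup m/n<1$, then $|H_1|=2m-n+O_p(n^{2/3})$ and $|H_i|=\Theta_p(n^{2/3})$ for $i\ge2$. With high probability $H_1$ has the genus of $S$ and the other components are planar.
\item Let $m=n+\frac12\zeta n^{3/5}$ with $\zeta=o(n^{2/5})$. Then $n-|H_1|$ is $\Theta_p(|\zeta|n^{3/5})$ if $\zeta\to-\infty$, it is $\Theta_p(n^{3/5})$ if $\zeta$ converges, and it is $\Theta_p(\zeta^{-3/2}n^{3/5})$ if $\zeta\to\infty$ and $\zeta=o((\log n)^{-2/3}n^{2/5})$.
\end{enumerate}
\end{thm}

They also estimated $|\cG_S(n,m)|$, up to a factor that is exponential in the typical excess. They conjectured that the orders in (ii) hold with high probability and without the logarithmic restriction, and that the giant component has the full genus for $m\sim n$. They further asked for the orders and types of the smaller components, for sharper enumeration, for non-orientable surfaces, and for limit theorems for the giant component.\footnote{We quote statements and problems from the 2017 preprint of~\cite{KMS}. We claim no novelty for order-of-magnitude refinements that the journal version may contain.} We answer these questions.

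\subsection{Main results}

Throughout the paper,
\begin{equation}\label{eq:range}
m-\tfrac n2=\omega(n^{2/3}),\qquad m\le n+o(n),\qquad
\alpha:=\frac{5h}{4}-\frac72,\qquad r_0:=\frac{54}{79^{3/2}}.
\end{equation}
The \emph{excess} of a graph $H$ is $\ex(H)=e(H)-|H|$, the number of edges minus the number of vertices. Thus a tree has excess $-1$.

One parameter governs all regimes. Let $P(x,y)$ be the exponential generating function of planar graphs by vertices and edges. Let $\rho(y)$ be its radius of convergence in $x$, which was determined in~\cite{GN}. We shall see that for small $\eps>0$ the equation $y\rho(y)=(1-\eps)e^{\eps-1}$ is solved by $y=y(\eps)=\eps^3r(\eps)$, where $r$ is analytic at $0$ and $r(0)=r_0$. Put
\[
x=\rho(y),\qquad \kb=\frac{1-\eps}{y},\qquad \tb=\frac{1-\eps^2}{2y},\qquad
\nu=\frac{1-\eps}{\eps}\cdot\frac{y'(\eps)}{y(\eps)}.
\]
Define a small $\eps=\eps(n,m)$ and positive numbers $\lb,\sigma$ by
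\begin{equation}\label{eq:saddle}
\nu\lb+\kb=n,\qquad \lb-\tb=m-n,\qquad \frac1{\sigma^2}=\frac1{\tb}+\frac{3}{2\lb}.
\end{equation}
By Lemma~\ref{lem:param} this is possible, with $\eps\to0$ and $\lb\to\infty$. In particular $\kb\sim2\tb\sim1/(r_0\eps^3)$ and $\nu\sim3/\eps^2$. The numbers $\kb$, $\tb$ and $\lb$ will describe the number of vertices outside $H_1$, the number of trees, and the excess of $H_1$.

The limit object is the following. Let $b_j$ be the sum of $1/|\Aut K|$ over all connected cubic planar multigraphs $K$ with $2j$ vertices, where automorphisms act on half-edges. Let $\Pi$ be the Poisson process on $(0,\infty)\times\{-1,0,1,\dots\}$ whose intensity on level $j$ is $\beta_j\xi^{3j/2-1}e^{-\xi/2}\dd\xi$, where
\[
\beta_{-1}=\frac1{r_0\sqrt{2\pi}},\qquad \beta_0=\frac14,\qquad
\beta_j=\frac{b_jr_0^j}{2^{3j/2}\Gamma(3j/2)}\quad(j\ge1).
\]
List its points as $(\xi_2,j_2),(\xi_3,j_3),\dots$ with $\xi_2>\xi_3>\cdots$, and set
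\[
Z=\lim_{\eta\downarrow0}\Big(\sum_{\xi_i>\eta}\xi_i-\int_\eta^\infty\beta_{-1}\xi^{-3/2}e^{-\xi/2}\dd\xi\Big).
\]
Then $Z$ is infinitely divisible and not normal. For $\lambda\ge0$,
\[
\log\E e^{-\lambda Z}=\frac{(1+2\lambda)^{3/2}-1-3\lambda}{3r_0}-\frac{\log(1+2\lambda)}4
+\sum_{j\ge1}b_jr_0^j\big((1+2\lambda)^{-3j/2}-1\big).
\]
We write $f$ for the continuous density of $Z$ and $\varphi$ for the standard normal density.

Our first result gives the law of all large components.

\begin{thm}\label{main1}
For every surface $S$ and every $m$ as in \eqref{eq:range}, the following hold.
\begin{enumerate}
\item With high probability $H_1$ has Euler genus $h$ and all other components are planar.
\item Jointly in distribution,
\[
\eps^2(n-|H_1|-\kb)\to Z,\qquad \frac{\ex(H_1)-\lb}{\sigma}\to\mathcal N,\qquad
\big(\eps^2|H_i|,\ex(H_i)\big)\to(\xi_i,j_i)\quad(i\ge2),
\]
where $\mathcal N$ is standard normal and independent of $\Pi$.
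\item Uniformly for integers $k=\kb+O(\eps^{-2})$ and $\ell=\lb+O(\sigma)$,
\[
\prob{|H_1|=n-k,\ \ex(H_1)=\ell}
=\frac{\eps^2}{\sigma}\br{f\big(\eps^2(k-\kb)\big)\,\varphi\Big(\frac{\ell-\lb}{\sigma}\Big)+o(1)}.
\]
\end{enumerate}
\end{thm}

In the regimes of Theorem~\ref{thm:old}, this takes an explicit form.

\begin{coro}\label{main2}
Assume \eqref{eq:range}.
\begin{enumerate}
\item If $n-m=\omega(n^{3/4})$, then $\dfrac{|H_1|-(2m-n)}{(2r_0(n-m))^{2/3}}\to\dfrac1{r_0}-Z$ in distribution.
\item Let $m=n+\frac12\zeta n^{3/5}$ with $\zeta=o(n^{2/5})$, and let $\kappa>0$ solve
\[
\kappa+\zeta=\frac{79\cdot2^{1/3}}{27}\,\kappa^{-2/3}.
\]
Then $n-|H_1|=(1+o(1))\kappa n^{3/5}$ with high probability. For $i\ge2$ we have $|H_i|/(r_0\kappa n^{3/5})^{2/3}\to\xi_i$ in distribution.
\item For $i\ge2$, the probability that $H_i$ is a tree tends to $\prob{j_i=-1}$. The number of components of positive excess other than $H_1$ is asymptotically Poisson with mean $\sum_jb_jr_0^j$.
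\end{enumerate}
\end{coro}

Our second result describes the whole graph $G-H_1$, relabelled in increasing order. Let $\Bz$ be the \emph{Boltzmann planar graph}, which equals a given labelled planar graph $F$ with probability $x^{|F|}y^{e(F)}/(|F|!\,P(x,y))$. Write $t(F)$ for the number of tree components of $F$. Let $\Bz^*$ have the law of $\Bz$ reweighted by $\exp(-3(t(\Bz)-\tb)^2/(4\lb))$.

\begin{thm}\label{main3}
Under \eqref{eq:range}, the total variation distance between $G-H_1$ and $\Bz^*$ tends to zero. If $m-n=\omega(n^{3/5})$, the same holds for $\Bz$.
\end{thm}

The last result is an asymptotic formula, in which the surface enters only through a constant and the exponent $\alpha$.

\begin{thm}\label{main4}
Under \eqref{eq:range},
\[
|\cG_S(n,m)|\sim c_S\exp\Big(\sum_{j\ge1}b_jr_0^j-\frac34\Big)\,
\frac{\eps^{3/2}\,\lb^{\,\alpha}\,e^{\tb}}{\sqrt{6\pi(2\lb+3\tb)}}\;x^{-n}y^{-m}\,n!,
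\]
where $c_S>0$ is the constant of Theorem~\ref{thm:conn}.
\end{thm}

\subsection{Proof techniques and outline}

The losses in~\cite{KMS} come from kernels that are not cubic, whose number is known there only up to an exponential factor. We determine the total weight of all kernels of a given excess up to a factor $1+o(1)$. To do so we compare graphs with maps, for which exact formulas exist. Both are built from the same $3$-connected skeletons by inserting planar pieces. In both cases the insertion blurs the excess of the skeleton by a stable law of index $\frac32$. Wiener's Tauberian theorem lets us undo the blurring for maps and then apply the one for graphs. The skeletons never have to be counted exactly, and orientability plays no role.

Section~\ref{sec:prelim} collects the results we cite, and Section~\ref{sec:strategy} states the central counting theorem. The lemmas on connected graphs are stated in Section~\ref{sec:skeletons}, and those on the whole graph in Section~\ref{sec:structure}. We prove the theorems in Section~\ref{sec:proofs} and the lemmas in Section~\ref{sec:aux}. Section~\ref{sec:discussion} says what remains open.

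\subsection{Related work}

For $m\sim\mu n$ with $1<\mu<3$, the graphs were counted by Gim\'enez and Noy~\cite{GN} on the sphere and by Chapuy, Fusy, Gim\'enez, Mohar, and Noy~\cite{CFGMN} on all surfaces; see also Bender and Gao~\cite{BG}. These results keep $m/n$ away from $1$. Cubic kernels were counted in~\cite{KL,NRR} for the sphere and in~\cite{FKMS} for orientable surfaces. The local limit of sparse random planar graphs was found in~\cite{KM}.

Several of our tools have a history. The decomposition into kernel, paths and trees is used as in~\cite{JKLP,KL,KMS}. Passing to $3$-connected maps of large face-width, and cutting along short curves, follow~\cite{BG,BGRW,CFGMN,FKMS}. Stable laws in such substitutions were studied by Banderier, Flajolet, Schaeffer, and Soria~\cite{BFSS}. Boltzmann graphs describe the complement of the giant component in work of McDiarmid~\cite{McD} and Stufler~\cite{Stu}, where that complement has bounded order. In our range its order tends to infinity.

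\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotic notations}

The letters $c,C$ denote positive constants that may change from line to line. They and all implicit constants may depend on $S$, but not on $n$, $\ell$, or the small parameters $\eps,u$. We write $X_n=O_p(a_n)$ if $X_n/a_n$ is tight, and $X_n=\Theta_p(a_n)$ if $a_n/X_n$ is tight as well.

\subsection{Graphs on surfaces}

We refer to~\cite{MT} for the following facts. Euler genus is additive over components. Every embedding in $S$ of a connected graph of Euler genus $h$ is cellular. A \emph{map} is a cellularly embedded connected multigraph, taken up to homeomorphism. A map $M$ has $4e(M)/|\Aut M|$ rootings. For $h\ge1$, the \emph{face-width} of an embedding is the least number of points in which a non-contractible closed curve meets the graph.

\begin{thm}[\cite{Mo,RV}, see {\cite[Chapter 5]{MT}}]\label{thm:fw}
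Let $h\ge1$. There is $k_0=k_0(S)\ge3$ with the following property. If a connected graph is embedded in $S$ with face-width at least $k_0$, then exactly one of its $3$-connected components is non-planar. This component inherits an embedding of the same face-width, and has no other embedding in $S$.
\end{thm}

We call this embedded component the \emph{skeleton} of the graph or map. The possible skeletons are the simple $3$-connected maps on $S$ of face-width at least $k_0$. Such a map has the same automorphisms as its graph.

\subsection{Complex part and kernel}

The \emph{complex part} of a graph is the union of its components of positive excess. Pruning its pendant trees and suppressing vertices of degree two yields the \emph{kernel}, a multigraph of minimum degree at least three. These operations preserve excess, embeddability and face-width, and they apply to maps too. The \emph{deficiency} of $K$ is $\df(K)=2e(K)-3|K|$. If $\ex(K)=\ell$ and $\df(K)=d$, then $|K|=2\ell-d$ and $e(K)=3\ell-d$.

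\subsection{Generating functions}

Let $C$, $B$ and $\Phi$ be the exponential generating functions of connected, $2$-connected and $3$-connected planar graphs, by vertices and edges. Put $\Cp=x\partial_xC$. Let $D$ be the series of planar networks, evaluated at $(\Cp,y)$. Let $\Phi_v$ and $\Phi_e$ be the series $\Phi(\Cp,D)$ with each graph multiplied by its number of vertices or edges, respectively. The equations in~\cite[Section 2]{GNR}, which come from~\cite{BGW,GN}, give
\begin{align}
\Psi:=\log\frac{1+D}{1+y}&=\frac{\Cp D^2}{1+\Cp D}+\frac{2\Phi_e}{(\Cp)^2D},\label{eq:net}\\
\log\frac{\Cp}{x}&=\frac{\Phi_v}{\Cp}-\frac{\Cp D^2}{2(1+\Cp D)}+\Cp\Big(D+\frac{D^2}2-(1+D)\Psi\Big),\label{eq:block}\\
\partial_yC&=\frac{(\Cp)^2(1+D)}{2(1+y)}.\label{eq:edge}
\end{align}
The right side of \eqref{eq:block} is $(\partial_xB)(\Cp,y)$. It is obtained from the explicit formula for $B$ in~\cite{GNR}, whose partial derivative in $D$ vanishes by \eqref{eq:net}.

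We use the variables $s,u$ defined by
\begin{equation}\label{eq:su}
\Cp=\frac1{su^3},\qquad D=su^2,\qquad\text{so that}\qquad (\Cp)^{|K|}D^{e(K)}=s^{\ex(K)}u^{\df(K)}.
\end{equation}
Define the series $V=V(s,u)$ with $V(0,u)=0$, together with $L$ and $\Lambda$, by
\[
s=\frac V{L^2},\qquad L=u+(1+V)^2,\qquad \Lambda=L-4V(1+V).
\]
The formula of Mullin and Schellenberg~\cite{MS} for rooted $3$-connected planar maps (see~\cite{BGW}, where the second parameter is $U=(1+V)^2/u$) becomes
\begin{equation}\label{eq:MS}
4\Phi_e=-\frac{s}{1+su^2}+\frac1u\br{\frac1{1+u}-\frac{L^2}{(1+V)(1+V+u)^3}}.
\end{equation}

For maps we again let $x$ mark vertices and $y$ mark edges. Define series $p,q,\gamma,\Delta$ by
\[
xy=p(\gamma+p),\qquad y=q(\gamma+q),\qquad \gamma=1-2p-2q,\qquad \Delta=\gamma^2-4pq.
\]

\begin{thm}[\cite{AG99,AG00,BCR}]\label{thm:AG}
The series of rooted maps on $S$ is $y^{h-2}M_S$. Here $M_S=pq\gamma$ if $h=0$ and $M_S=\frac12(\gamma-\sqrt\Delta)$ if $h=1$. For $h\ge2$, $M_S$ is a polynomial in $p,q,\sqrt\Delta$ divided by $\Delta^{(5h-6)/2}$.
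\end{thm}

The case $h\ge2$ is restated in this form in~\cite[Section 1.1]{DL}.

\begin{thm}[\cite{Gao}]\label{thm:Gao}
There is $\tau_S>0$ such that the number of rooted cubic maps on $S$ with $2\ell$ vertices is asymptotic to $\tau_S\ell^{\alpha+1}(12\sqrt3)^\ell$.
\end{thm}

The maps with a given skeleton arise by substituting a planar piece for each edge~\cite{BGRW,CFGMN}. The series of these pieces is, by~\cite[Section 2]{BG} in different letters,
\begin{equation}\label{eq:W}
W=\frac{q(\gamma^2-pq)}{\gamma^2(\gamma+p)}.
\end{equation}

\subsection{Useful bounds}

Let $T=T(w)$ be the series of rooted labelled trees, so that $T=we^T$. For $w=(1-\eps)e^{\eps-1}$ we have $T=1-\eps$. Unrooted trees have the series $T-T^2/2$. Graphs with only unicyclic components have the series $(1-T)^{-1/2}e^{-T/2-T^2/4}$. For small $\eps$ and $|\theta|\le\pi$,
\begin{align}
\left|\frac{\eps}{1-T(we^{i\theta})}\right|&\le(1+c\theta^2\eps^{-4})^{-1/4},\label{eq:T1}\\
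\left|\frac{(T-T^2/2)(we^{i\theta})}{(T-T^2/2)(w)}\right|&\le\exp\big(-c\min\{\theta^2/\eps,|\theta|^{3/2}\}\big).\label{eq:T2}
\end{align}
Indeed, each left side is $|\chi(\theta)|$ for the characteristic function $\chi$ of a distribution $(p_k)$, and
\[
1-|\chi|^2=\sum_{k,l}p_kp_l\big(1-\cos((k-l)\theta)\big).
\]
For \eqref{eq:T2} we have $p_k\ge ck^{-5/2}$ for $k\le\eps^{-2}$, and the terms with $l=1$ suffice. For \eqref{eq:T1} we have $p_k\ge c\eps^2$ for $k\le\eps^{-2}$, so that $1-|\chi|^2\ge c\min\{1,\theta^2\eps^{-4}\}$. For large $|\theta|/\eps^2$ we use instead $|\chi|\le C\eps|\theta|^{-1/2}$, which follows from the square-root singularity of $T$.

\section{Proof strategy}\label{sec:strategy}

\subsection{Weighted graphs}

Given $\eps$ and $y$, put $w=(1-\eps)e^{\eps-1}$, $x=w/y$ and $z=y/\eps^3$. The \emph{weight} of a labelled graph is
\[
\wt(H)=\frac{x^{|H|}y^{e(H)}}{|H|!}=\frac{w^{|H|}y^{\ex(H)}}{|H|!}.
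\]
The weight of a class is the sum of the weights of its members. Random members of a class are drawn proportionally to weight. The class of trees has weight $\tb$, and a random tree has expected order $\kb/\tb$.

Subdivide each edge of a kernel $K$ independently, $j$ times with probability $\eps(1-\eps)^j$. Let $\vartheta(K)$ be the probability that the result is simple. A rooted tree, of total weight $T=1-\eps$, is attached to every vertex of the subdivision. So the complex graphs with kernel $K$ have weight
\begin{equation}\label{eq:kernel}
z^{\ex(K)}\eps^{\df(K)}(1-\eps)^{|K|}\,\vartheta(K)/|\Aut K|.
\end{equation}

\begin{thm}\label{thm:conn}
There is a function $r$, analytic at $0$ with $r(0)=r_0$, such that the following holds for every $S$. Let $a_S(\ell)$ be the weight, at $z=r(\eps)$, of the connected graphs of excess $\ell$ that embed in $S$. Then
\[
a_S(\ell)=(c_S+o(1))\,\ell^{\alpha}\qquad\text{as }\ell\to\infty\text{ and }\eps\downarrow0,\text{ at any relative speed},
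\]
with a constant $c_S>0$. For $h\ge1$ we have $c_S=\frac{\tau_S}{12}\br{\frac{199}{79}}^{\alpha+1}$.
\end{thm}

There are only finitely many kernels of each excess. Hence $a_S(\ell)=O(\ell^\alpha)$ for all $\ell\ge1$ and all small $\eps$. We write $a_0$ for $a_S$ on the sphere. As $\sum a_0(\ell)$ converges, $P(x,y)$ is finite at $z=r(\eps)$. It is infinite for every larger $x$, because a planar graph of excess $\ell$ has at least $\ell/2$ vertices. Thus $x=\rho(y)$, as announced.

\begin{lem}\label{lem:param}
Under \eqref{eq:range}, the equations \eqref{eq:saddle} have a unique solution with $\eps$ small and $\lb>0$. It satisfies $\eps\to0$ and $\lb\to\infty$.
\end{lem}

\subsection{Weighted maps}

A map $M$ has weight $x^{|M|}y^{e(M)}/|\Aut M|$. The values of $x,y$ differ from those used for graphs. We describe them by $\teps$ and $\tilde z$, where
\[
w=xy=\frac{1+\teps}{(2+\teps)^2},\qquad \tilde z=\frac1{x\teps^3}.
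\]
Plane trees have the series $1+b$, where $b=w(1+b)^2$, that is, $b=1/(1+\teps)$. A path with a plane tree in each corner therefore has weight $x^{-1}b/(1-b)=1/(x\teps)$. Hence the maps with kernel $K$ have weight
\begin{equation}\label{eq:mapkernel}
\tilde z^{\ex(K)}\teps^{\df(K)}/|\Aut K|.
\end{equation}

\subsection{Comparing the two}

The graphs with skeleton $\sk$ arise by replacing its edges by planar networks, and then all vertices by rooted connected planar graphs. By \eqref{eq:su}, their total weight is
\[
\pi(\sk)=s^{\ex(\sk)}u^{\df(\sk)}/|\Aut\sk|.
\]
For maps we define $s,u$ by $x=1/(su^3)$ and $W=su^2$. Then the maps with skeleton $\sk$ also have weight $\pi(\sk)$. We shall give $(s,u)$ the same critical value in both models. The two models then differ only in how the weight $\pi(\sk)$ is spread over the possible excesses.

\section{Skeletons and complex parts}\label{sec:skeletons}

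The lemmas of this section and the next are proved in Section~\ref{sec:aux}.

\subsection{The two substitutions}

\begin{definition}
Let $\varrho$ be holomorphic near $0$ and real on the real axis, with $\varrho(0)>0$. A power series $F(z,\eps)$ is \emph{$\varrho$-regular} if
\begin{enumerate}
\item it continues holomorphically to a neighbourhood of $\{(z,0):|z|\le\varrho(0),\ z\ne\varrho(0)\}$;
\item near $(\varrho(0),0)$ it is a holomorphic function of $\eps$ and $X=(1-z/\varrho(\eps))^{1/2}$.
\end{enumerate}
It is \emph{tame} if, in addition, its expansion in $X$ has no linear term.
\end{definition}

A holomorphic function of tame functions is tame. By compactness, the functions $z\mapsto F(\varrho(\eps)z,\eps)$ with $|\eps|$ small are analytic in a common slit disc of radius larger than one. So the transfer theorems of~\cite[Chapter VI]{FS} apply uniformly in $\eps$. If $F$ is tame and $F_3(\eps)$ is its coefficient of $X^3$, then
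\begin{equation}\label{eq:transfer}
\varrho(\eps)^\ell\,[z^\ell]F=\frac{F_3(\eps)}{\Gamma(-3/2)}\,\ell^{-5/2}+O(\ell^{-7/2}).
\end{equation}

\begin{lem}\label{lem:three}
There is a function $s_c(u)$ with $s_c(0)=s_0:=27/256$ such that $V$ is $s_c$-regular and $\Phi_e,\Phi_v$ are tame. For $u=0$ and $|s|\le s_0$ we have $|V|\le\frac13$, and $\Lambda=0$ only at $s_0$. Near $(s_0,0)$, the ratio $\Lambda/X$ is holomorphic in $(X,u)$ and non-zero.
\end{lem}

With $V=V(s,0)$, put
\[
Q(s)=\Big(1+\frac{V(1-V)}{2(1+V)^2}\Big)^2+s,\qquad \tilde Q(s)=\frac{1+9V}{(1+V)^3}.
\]

\begin{lem}\label{lem:change}
The following hold for graphs.
\begin{enumerate}
\item The functions $z/s$, $\eps/u$ and $y\Cp$ of $(s,u)$ are tame. At $u=0$ they equal $Q^{-3/2}$, $Q^{1/2}$ and $1$.
\item The curve $s=s_c(u)$ corresponds to a curve $z=r(\eps)$ with $r(0)=r_0$. Regular (tame) functions of $(s,u)$ are $r$-regular (tame) functions of $(z,\eps)$. The two variables $X$ differ by a non-zero holomorphic factor.
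\item At $\eps=0$, the coefficient of $X^3$ in $s$ is non-zero, and $\mathrm d\log s/\mathrm d\log z=\mu:=\frac{316}{199}$ at $z=r_0$.
\end{enumerate}
Omitting $y\Cp$, the same holds for maps, with $\tilde z,\teps,\tilde Q$, a function $\tilde r$ with $\tilde r(0)=1/(12\sqrt3)$, and $\tilde\mu=4$.
\end{lem}

From now on, weights are taken at $s=s_c(u)$, $z=r(\eps)$ and $\tilde z=\tilde r(\teps)$. The small parameters $u,\eps,\teps$ determine each other and have the same order. Let $Y_\sk$ be the excess of a random graph with skeleton $\sk$, and let $\tilde Y_\sk$ be that of a random map with skeleton $\sk$.

\begin{lem}\label{lem:stable}
Let $N=\ex(\sk)$. Then $Y_\sk\ge N$ and the following hold.
\begin{enumerate}
\item $\E Y_\sk=\mu_1(u)N+\mu_2(u)\df(\sk)$, where $\mu_1(u)\to\mu$ as $u\to0$ and $\mu_2$ is bounded.
\item $\prob{Y_\sk=j}\le CN^{-2/3}\big(1+N^{-2/3}|j-\E Y_\sk|\big)^{-5/2}$ for all $j$.
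\item There is a stable density $g$ of index $\frac32$ such that, uniformly in $j$,
\[
N^{2/3}\,\prob{Y_\sk=j}-g\big(N^{-2/3}(j-\E Y_\sk)\big)\to0
\]
whenever $N\to\infty$, $u\to0$ and $\df(\sk)=o(N)$.
\end{enumerate}
The same holds for $\tilde Y_\sk$, with $\tilde\mu$ and a stable density $\tilde g$.
\end{lem}

\subsection{Maps and face-width}

\begin{lem}\label{lem:maps}
For every $S$, the weight $\tilde a_S(\ell)$ of the maps on $S$ of excess $\ell$ is $(\frac{\tau_S}{12}+o(1))\ell^\alpha$ as $\ell\to\infty$ and $u\to0$.
\end{lem}

\begin{lem}\label{lem:cut}
Let $h\ge1$, and suppose that Theorem~\ref{thm:conn} holds for all surfaces of smaller Euler genus. The connected graphs of excess $\ell$ that embed in $S$ but have no skeleton have weight $O(\ell^{\alpha-1/4})$. The same bound holds for the maps on $S$ of excess $\ell$ without a skeleton.
\end{lem}

\subsection{Complex part and order}

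The next two lemmas are consequences of Theorem~\ref{thm:conn}.

\begin{lem}\label{lem:complex}
The complex parts of excess $\ell$ that embed in $S$ have weight $O((\ell+1)^\alpha)$. For every $\eta>0$ there is $R$ such that, for large $\ell$, all but a weight $\eta\ell^\alpha$ of them consist of a planar graph and one component of Euler genus $h$ and excess at least $\ell-R$.
\end{lem}

\begin{lem}\label{lem:order}
\begin{enumerate}
\item The order of a random complex graph with a given kernel of excess $\ell\ge8$ takes each value with probability $O(\eps^2\ell^{-1/2})$.
\item As $\ell\to\infty$ and $\eps\to0$, the connected graphs of order $k$ and excess $\ell$ that embed in $S$ have weight
\[
\frac{c_S\,\ell^\alpha\eps^2}{\sqrt{12\pi\ell}}\br{\exp\Big(-\frac{\eps^4(k-\nu\ell)^2}{12\ell}\Big)+o(1)},
\]
uniformly in $k$.
\end{enumerate}
\end{lem}

\section{Internal structure}\label{sec:structure}

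We now choose $\eps$ by \eqref{eq:saddle} and abbreviate $P=P(x,y)$. The trees, the unicyclic components and the complex part of $\Bz$ are independent. The number $t(\Bz)$ is Poisson with mean $\tb$, so
\begin{equation}\label{eq:poisson}
\prob{t(\Bz)=\tb+\delta}\le C\tb^{-1/2}\exp\big(-c\min\{\delta^2/\tb,|\delta|\}\big).
\end{equation}

\begin{lem}\label{lem:boltzmann}
\begin{enumerate}
\item If $t\ge c\eps^{-3}$, the total order of $t$ independent random trees takes each value with probability $O(\eps^2)$.
\item Condition on $t(\Bz)=t$, where $t=\tb+O(\sqrt{\tb})$. Then $\eps^2(|\Bz|-\kb)$ and the pairs $(\eps^2|H|,\ex(H))$, for the components $H$ of $\Bz$ in decreasing order, converge jointly to $Z$ and the points of $\Pi$. The complex part of $\Bz$ has excess $O_p(1)$.
\item $\prob{|\Bz|=k,\ \ex(\Bz)=-t}=O(\eps^2\tb^{-1/2})$ for all $k,t$. For $t=\tb+O(\sqrt{\tb})$, this probability is
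\[
\eps^2\tb^{-1/2}\big(f(\eps^2(k-\kb))\,\varphi((t-\tb)/\sqrt{\tb})+o(1)\big).
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:tilt}
Let $t\ge\tb/2$ or $\ell\ge8$, and let $|\theta|\le\frac14$. Consider the graphs of order $k$ that embed in $S$, have $t$ tree components, and have a complex part of excess $\ell$. Their weight is at most
\[
CP\,\prob{t(\Bz)=t}\,\eps^2(\ell+1)^{\alpha-1/2}
\exp\Big(\theta\eps^2\big(\nu\ell+t\kb/\tb-k\big)+C\theta^2(\ell+t\eps^3)\Big).
\]
\end{lem}

Call a planar graph $F$ \emph{$R$-typical} if $|t(F)-\tb|\le R\sigma$ and $\big||F|-\kb\big|\le R\eps^{-2}$, its complex part has excess at most $R$, and its components have order at most $R\eps^{-2}$. Put
\[
\Xi=\frac{P\,\lb^{\,\alpha}\eps^2\sigma}{\sqrt{\lb\,\tb}}.
\]

\begin{prop}\label{prop:typical}
For every $\eta>0$ there is $R$ such that the following holds for large $n$. Except for graphs of total weight at most $\eta\Xi$, every graph in $\cG_S(n,m)$ consists of a component of Euler genus $h$ and an $R$-typical planar graph.
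\end{prop}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:conn}}

We use induction on $h$, with $r$ from Lemma~\ref{lem:change}.

\emph{The sphere.} By \eqref{eq:edge},
\[
y\,(y\partial_y-x\partial_x)C=\frac{(y\Cp)^2(1+D)}{2(1+y)}-y\Cp,
\]
which is a tame function of $(z,\eps)$. The left side equals $-\frac12(1-\eps^2)+z\eps^3F$, where
\[
F=\sum_{\ell\ge1}\ell\,a_0(\ell)\,(z/r(\eps))^\ell.
\]
By \eqref{eq:kernel}, $a_0(\ell)\to b_\ell r_0^\ell$ as $\eps\to0$ for each $\ell$. So the tame function $z\eps^3F$ is divisible by $z\eps^3$ near the origin. By the identity theorem, $F$ itself is tame. Now \eqref{eq:transfer} gives $a_0(\ell)=c(\eps)\ell^{-7/2}+O(\ell^{-9/2})$ with $c(\eps)$ continuous at $0$. Finally $c(0)>0$, because $b_\ell r_0^\ell=\Theta(\ell^{-7/2})$ by~\cite{FKMS,KL}.

\emph{Other surfaces.} Let $h\ge1$. Lemmas~\ref{lem:maps} and~\ref{lem:cut} give
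\begin{align}
\sum_\sk\pi(\sk)\,\mathbb P[\tilde Y_\sk=j]&=\Big(\frac{\tau_S}{12}+o(1)\Big)j^\alpha,\label{eq:known}\\
\sum_\sk\pi(\sk)\,\mathbb P[Y_\sk=\ell]&=a_S(\ell)+O(\ell^{\alpha-1/4}).\label{eq:wanted}
\end{align}
The left side of \eqref{eq:known} is $O(j^\alpha)$ for all $j$ and all small $u$. By Markov's inequality, $\ex(\sk)\le\tilde Y_\sk\le C\ex(\sk)$ with probability at least $\frac12$. Hence
\begin{equation}\label{eq:dyadic}
\sum_{N\le\ex(\sk)\le2N}\pi(\sk)=O(N^{\alpha+1}).
\end{equation}

Let $d(u)=-us_c'(u)/s_c(u)$, which tends to $0$ with $u$. Call a skeleton of excess $N$ \emph{balanced} if $|\df(\sk)-d(u)N|\le N^{3/5}$. Displaying the dependence on $u$, we have for $|\theta|\le1$
\[
\pi_u(\sk)e^{\theta\df(\sk)}=\pi_{ue^\theta}(\sk)\exp\big(\theta d(u)N+O(\theta^2N)\big).
\]
Take $\theta=\pm N^{-1/2}$ and apply \eqref{eq:dyadic} at $ue^\theta$. This shows that the unbalanced skeletons of excess $N$ have weight $O(N^{\alpha+1}e^{-N^{1/10}})$.

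Let $\pi(N)$ be the weight of the balanced skeletons of excess $N$. For these, Lemma~\ref{lem:stable}(i) gives $\E Y_\sk=\mu_uN+O(N^{3/5})$ and $\E\tilde Y_\sk=\tilde\mu_uN+O(N^{3/5})$, where $\mu_u\to\mu$ and $\tilde\mu_u\to\tilde\mu$. By Lemma~\ref{lem:stable}(ii), $|\tilde Y_\sk-\tilde\mu_uN|\le CN^{2/3}$ with probability at least $\frac12$. Summing \eqref{eq:known} over a window of values of $j$ gives, for all large $N_0$,
\begin{equation}\label{eq:window}
\sum_{|N-N_0|\le N_0^{2/3}}\pi(N)=O(N_0^{\alpha+2/3}).
\end{equation}

We next localise the sum in \eqref{eq:wanted}; the sum in \eqref{eq:known} is treated in the same way. Skeletons with $N>\ell$ contribute nothing. For $N\le c\ell$, Lemma~\ref{lem:stable}(ii) gives $\prob{Y_\sk=\ell}=O(N\ell^{-5/2})$. By \eqref{eq:dyadic}, these skeletons contribute $O(\ell^{-5/2}+\ell^{\alpha-1/2})$. This is $o(\ell^\alpha)$, since $\alpha\ge-\frac94$. Unbalanced skeletons with $N>c\ell$ are negligible. By \eqref{eq:window} and Lemma~\ref{lem:stable}(ii), the remaining skeletons with $|N-\ell/\mu_u|>R\ell^{2/3}$ contribute $O(R^{-3/2}\ell^\alpha)$.

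Now take any sequence with $\ell\to\infty$ and $u\to0$, and put $N_0=\ell/\mu_u$. Consider the measure on $\mathbb R$ with an atom of mass $N_0^{-\alpha-2/3}\pi(N)$ at $(N-N_0)/N_0^{2/3}$ for each $N$. By \eqref{eq:window}, we may pass to a subsequence along which these measures converge vaguely to a measure $\mathfrak m$ with $\sup_\xi\mathfrak m([\xi,\xi+1])<\infty$. Fix $\lambda\in\mathbb R$ and use \eqref{eq:known} with $j=\lfloor\tilde\mu_u(N_0+\lambda N_0^{2/3})\rfloor$. The localisation and Lemma~\ref{lem:stable}(iii) give
\[
\int\tilde g\big(\tilde\mu(\lambda-\xi)\big)\,\mathfrak m(\mathrm d\xi)=\frac{\tau_S}{12}\,\tilde\mu^\alpha\qquad\text{for all }\lambda\in\mathbb R.
\]
Lebesgue measure multiplied by $\frac{\tau_S}{12}\tilde\mu^{\alpha+1}$ satisfies the same equations. Convolve the difference of the two measures with a continuous function of compact support. The result is a bounded function whose convolution with $\tilde g(\tilde\mu\,\cdot)$ vanishes. The Fourier transform of a stable density has no zeros. So this bounded function is zero, by Wiener's theorem~\cite[Chapter 9]{Ru}, and the two measures coincide.

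Applying the localisation and Lemma~\ref{lem:stable}(iii) to \eqref{eq:wanted}, we obtain
\[
a_S(\ell)=N_0^\alpha\Big(\int g(-\mu\xi)\,\mathfrak m(\mathrm d\xi)+o(1)\Big)
=\Big(\frac{\tau_S}{12}\Big(\frac{\tilde\mu}{\mu}\Big)^{\alpha+1}+o(1)\Big)\ell^\alpha.
\]
The constant does not depend on the subsequence, and $\tilde\mu/\mu=199/79$.\qed

\subsection{Proof of Theorems~\ref{main3} and~\ref{main4}}

Fix $R$. Let $F$ be $R$-typical, with $t(F)=\tb+\delta$. Consider the graphs in $\cG_S(n,m)$ that consist of an order-preserving copy of $F$ and one more component $H$. By \eqref{eq:saddle},
\[
\ex(H)=m-n-\ex(F)=\lb+\delta+O(R),\qquad |H|=n-|F|=\nu\lb+O(R\eps^{-2}).
\]
Since $\lb\to\infty$, the component $H$ is the unique largest one. Moreover,
\[
\eps^2\big(|H|-\nu\ex(H)\big)=-(3+o(1))\delta+O(R).
\]
Any connected graph that embeds in $S$ and has this order and excess can serve as $H$. By Lemma~\ref{lem:order}(ii), these graphs have total weight
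\begin{equation}\label{eq:main}
(1+o(1))\,\wt(F)\,\frac{c_S\,\lb^{\,\alpha}\eps^2}{\sqrt{12\pi\lb}}\,e^{-3\delta^2/(4\lb)},
\end{equation}
uniformly in $F$. Here we used that $\delta^2/\lb=O(R^2)$.

As $\sigma\to\infty$, the local limit theorem for the Poisson distribution and \eqref{eq:poisson} show that
\[
\E\exp\big(-3(t(\Bz)-\tb)^2/(4\lb)\big)\sim\sigma/\sqrt{\tb}.
\]
They also show that $(t(\Bz^*)-\tb)/\sigma$ is asymptotically standard normal. By Lemma~\ref{lem:boltzmann}(ii), $\Bz^*$ is therefore $R$-typical with probability close to one when $R$ is large.

Sum \eqref{eq:main} over $F$, apply Proposition~\ref{prop:typical}, and let $R\to\infty$. This gives
\begin{equation}\label{eq:total}
|\cG_S(n,m)|\,\frac{x^ny^m}{n!}\sim\frac{c_S\,\Xi}{\sqrt{12\pi}}=\frac{c_S\,P\,\lb^{\,\alpha}\eps^2}{\sqrt{6\pi(2\lb+3\tb)}}.
\end{equation}
By dominated convergence, $\sum_ja_0(j)\to\sum_jb_jr_0^j$. Hence $P\sim e^{\tb}\eps^{-1/2}\exp(\sum_jb_jr_0^j-\frac34)$, and Theorem~\ref{main4} follows.

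Dividing \eqref{eq:main} by \eqref{eq:total} shows that $\prob{G-H_1=F}\sim\prob{\Bz^*=F}$, uniformly over $R$-typical $F$. This proves the first claim of Theorem~\ref{main3}. If $m-n=\omega(n^{3/5})$, then $\lb=\omega(n^{3/5})$ and $\tb=O(\nu^{3/2})=O((n/\lb)^{3/2})=o(\lb)$. So the reweighting factor tends to one in probability, which proves the second claim.\qed

\subsection{Proof of Theorem~\ref{main1}}

Part (i) follows from Proposition~\ref{prop:typical} and \eqref{eq:total}. For (ii), we may replace $G-H_1$ by $\Bz^*$. Given its number of trees, $\Bz^*$ has the same law as $\Bz$. Also $\ex(H_1)-\lb=t(\Bz^*)-\tb+O_p(1)$. So (ii) follows from Lemma~\ref{lem:boltzmann}(ii) and the asymptotic normality of $t(\Bz^*)$.

For (iii), write $\ell=\lb+\delta$. We count pairs $(H,F)$ where $H$ is connected of order $n-k$ and excess $\ell$, and $F$ has order $k$ and excess $-(\tb+\delta)$. By Lemmas~\ref{lem:order}(ii) and~\ref{lem:boltzmann}(iii), the pairs in which $H$ embeds in $S$ and $F$ is planar have weight
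\[
\frac{c_S\,\lb^{\,\alpha}\eps^2}{\sqrt{12\pi\lb}}\cdot\frac{P\eps^2}{\sqrt{\tb}}
\br{f\big(\eps^2(k-\kb)\big)\,\varphi\Big(\frac{\delta}{\sqrt{\tb}}\Big)e^{-3\delta^2/(4\lb)}+o(1)}.
\]
Dividing by \eqref{eq:total} gives the claimed expression. Two corrections remain, and we show that both are negligible.

First, $F$ might have a component of order at least $n-k=\omega(\eps^{-2})$. The number of such components of $\Bz$ is Poisson, and by Lemma~\ref{lem:boltzmann}(ii) its mean tends to zero. Remove one such component and apply the upper bound in Lemma~\ref{lem:boltzmann}(iii) to the rest. This shows that these $F$ have weight $o(P\eps^2\tb^{-1/2})$.

Second, $F$ might be non-planar. Then $H$ has Euler genus less than $h$. By Theorem~\ref{thm:conn} and Lemma~\ref{lem:order}(i), these $H$ have weight $O(\lb^{\,\alpha-5/4}\eps^2\lb^{-1/2})$. If the complex part of $F$ has excess $j$, then $F$ has $\tb+\delta+j$ trees. Lemma~\ref{lem:tilt}, with a small negative constant $\theta$, bounds the weight of these $F$ by $O(P\eps^2\tb^{-1/2}e^{-cj})$. Summing over $j$ shows that this correction is negligible too.\qed

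\subsection{Proof of Corollary~\ref{main2}}

Since $2\tb=(1+\eps)\kb$, the equations \eqref{eq:saddle} give
\begin{equation}\label{eq:centre}
n-\kb=2m-n+\eps\kb-2\lb,\qquad \lb\sim\frac{n-\kb}{3(r_0\kb)^{2/3}}.
\end{equation}
In (i) we have $\kb\ge\tb\ge n-m=\omega(n^{3/4})$. Hence $\lb=o(\kb^{2/3})=o(\eps^{-2})$ and $\kb\sim2(n-m)$. As $\eps^3\kb\to1/r_0$, the claim follows from Theorem~\ref{main1}(ii).

In (ii) we have $\lb\le n/\nu=o(n)$, and thus $\kb=o(n)$. Writing $\kb=\bar\kappa n^{3/5}$, we obtain from \eqref{eq:centre}
\[
(1+o(1))\bar\kappa+\zeta=(1+o(1))\tfrac23r_0^{-2/3}\,\bar\kappa^{-2/3},\qquad \tfrac23r_0^{-2/3}=\tfrac{79\cdot2^{1/3}}{27}.
\]
The function $\bar\kappa$ is increasing and $\bar\kappa^{-2/3}$ is decreasing, so $\bar\kappa\sim\kappa$. Theorem~\ref{main1}(ii) now applies, with $\eps^{-2}\sim(r_0\kb)^{2/3}=o(\kb)$.

Part (iii) follows from Theorems~\ref{main1}(ii) and~\ref{main3}.\qed

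\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:param}}

The equations say that $m-n=(n-\kb)/\nu-\tb$. For small $\eps$, the functions $\kb,\tb,\nu$ decrease. So the right side increases on the interval where $\kb\le n$. At the left end of this interval it is below $-n/2$. At every fixed small $\eps$ it is positive and of order $n$. Hence there is a unique solution, and $\eps\to0$.

Next, $2m-n=(\nu+2)\lb-\eps\kb$. As $\kb\le n$, we have $\nu=O(n^{2/3})$. Therefore $\lb\ge c(2m-n)n^{-2/3}\to\infty$.\qed

\subsection{Proof of Lemma~\ref{lem:three}}

At $u=0$ we have $V=s(1+V)^4$. This series has non-negative coefficients and reaches $\frac13$ at $s_0$. So $|V|<\frac13$ elsewhere on $|s|\le s_0$. We have $\partial_Vs=\Lambda/L^3$, and $\Lambda=(1+V)(1-3V)$ at $u=0$. The implicit function theorem therefore applies away from $s_0$. At $V=\frac13$ there is a non-degenerate critical point of $s$, which persists for small $u$. Let $s_c(u)$ be its critical value. This proves the claims on $V$ and $\Lambda$.

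The bracket in \eqref{eq:MS} vanishes at $u=0$, so $\Phi_e$ is regular. Differentiation gives
\begin{equation}\label{eq:dPhi}
4\,\partial_s\Phi_e=\frac{L^4}{(1+V)^2(1+V+u)^4}-\frac1{(1+su^2)^2}.
\end{equation}
This has no pole at $X=0$, so $\Phi_e$ is tame.

The operator $\Theta=3s\partial_s-u\partial_u$ multiplies each graph by its number of edges, and $2s\partial_s-u\partial_u$ multiplies it by its number of vertices. Hence
\[
\Theta\Phi_v=\psi:=(2s\partial_s-u\partial_u)\Phi_e,
\]
and $\psi$ is regular because $\Phi_e$ is tame. Coefficientwise $0\le\Phi_v\le\Phi_e$, so $\Phi_v$ is holomorphic near $(s,0)$ whenever $|s|<s_0$. The identity
\[
\Phi_v(s,u)=\Phi_v(s/8,2u)+\int_{1/2}^1\psi(\lambda^3s,u/\lambda)\,\frac{\mathrm d\lambda}{\lambda}
\]
extends this to all $|s|\le s_0$ with $s\ne s_0$.

Near $(s_0,0)$, use the coordinates $X$ and $\hat u=us^{1/3}$. We have $\Theta\hat u=0$, and $\Theta(X^2)$ is holomorphic and close to $-3$. So $\partial_X\Phi_v=2X\psi/\Theta(X^2)$ in these coordinates. Integrating from a fixed small $X>0$ shows that $\Phi_v$ is holomorphic in $(X,\hat u)$ without a linear term in $X$. As $\hat u$ has no such term either, $\Phi_v$ is tame.\qed

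\subsection{Proof of Lemma~\ref{lem:change}}

\emph{Part (i) for graphs.} Put $A=1+\frac s2+2\Phi_e$. Below, $O(u^k)$ stands for $u^k$ times a tame function. By \eqref{eq:su}, equation \eqref{eq:net} reads $\Psi=su^2/(1+u)+2su^4\Phi_e$. Expanding $\log(1+y)=\log(1+su^2)-\Psi$ and \eqref{eq:block}, we find
\begin{align*}
y\Cp&=1-uA+u^2+O(u^3),\\
\log(\Cp/x)&=1-uA+u^2\big(1+\tfrac s2\big)+O(u^3).
\end{align*}
The linear terms cancel in $\log w=\log(y\Cp)-\log(\Cp/x)$, and we obtain
\[
\log w=-1-\tfrac12u^2(A^2+s)+O(u^3).
\]
On the other hand, $\log w=-1-\frac12\eps^2-\frac13\eps^3-\cdots$.

At $u=0$, equation \eqref{eq:MS} gives $4\Phi_e=V(1-V)/(1+V)^2-s$. So $A^2+s=Q$ there, and $Q$ has non-negative coefficients. Moreover, $Q(0)=1$ and $Q(s_0)=\frac{79}{64}<2$. Hence $|Q-1|<1$ on $|s|\le s_0$. It follows that $\eps/u=(A^2+s)^{1/2}+O(u)$ is tame and non-zero. So is $z/s=y\Cp(u/\eps)^3$. For later use, \eqref{eq:dPhi} gives
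\[
Q'=1+(1+V)^2+\tfrac12V(1-V),\qquad Q'(s_0)=\tfrac{26}9.
\]

\emph{Part (i) for maps.} Substitute
\begin{equation}\label{eq:pq}
\frac p\gamma=\frac{1+V}u,\qquad \frac q\gamma=\frac{uV}L,\qquad
\gamma=\frac{u}{u+2(1+V)+2u^2V/L}.
\end{equation}
We have $L-V(1+V)=1+V+u$ and $L+uV=(1+V)(1+V+u)$. With these identities, \eqref{eq:W} gives $W=su^2$, and $x=p(\gamma+p)/(q(\gamma+q))=1/(su^3)$. So \eqref{eq:pq} expresses $p,q,\gamma$ in terms of $(s,u)$. Furthermore, $\Delta=\gamma^2\Lambda/L$ and
\begin{gather*}
\Big(\frac{\teps}{2+\teps}\Big)^2=1-4w=\gamma^2\br{\Big(1+\frac{2uV}L\Big)^2+\frac{8V(1+V)}L},\\
\partial_V\log w=-\Lambda\,\frac{u\gamma\,\big((3+2V)u+3(1+V)^2\big)}{(1+V)(1+V+u)L^2}.
\end{gather*}
The factor $\Lambda$ shows that $w$ is tame. Hence $4(1-4w)/u^2$ is tame, and it equals $\tilde Q$ at $u=0$. We have $\tilde Q(0)=1$ and $\tilde Q'=6(1+V)$, so $\tilde Q$ has non-negative coefficients. Also $\tilde Q(s_0)=\frac{27}{16}<2$. Thus $\teps/u$ and $\tilde z/s=(u/\teps)^3$ are tame and non-zero, with the stated values at $u=0$.

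\emph{Parts (ii) and (iii).} The argument is the same in both models. At $u=0$ we have $z=sQ^{-3/2}$. The values above give
\begin{align*}
s_0Q(s_0)^{-3/2}&=r_0, & 1-\frac{3s_0Q'(s_0)}{2Q(s_0)}&=\frac{199}{316},\\
s_0\tilde Q(s_0)^{-3/2}&=\frac1{12\sqrt3}, & 1-\frac{3s_0\tilde Q'(s_0)}{2\tilde Q(s_0)}&=\frac14.
\end{align*}

Let $|z|\le r_0$ with $z\ne r_0$. As $Q'(0)>0$, we have $|Q(s)|<Q(s_0)$ for $|s|=s_0$ and $s\ne s_0$. So $s-\lambda zQ(s)^{3/2}$ has no zero on $|s|=s_0$ for any $\lambda\in[0,1]$. By the argument principle, $s=zQ(s)^{3/2}$ has exactly one solution in $|s|<s_0$, and it is simple. At $u=0$ the Jacobian matrix of $(s,u)\mapsto(z,\eps)$ is triangular, and hence invertible at this solution. The inverse map is thus holomorphic near $(z,0)$.

Near $(s_0,0)$, solve for $u$ as a holomorphic function of $(X,\eps)$. It has no linear term in $X$. Then
\[
z=r(\eps)\Big(1-X^2\big(\mu^{-1}+O(|X|+|\eps|)\big)\Big)
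\]
with a holomorphic function $r$. So $(1-z/r(\eps))^{1/2}$ is $X$ times a non-zero holomorphic factor, and (ii) follows.

For fixed small $\eps>0$, the combinatorial series $s$ and $u$ are power series in $z$. They solve the same equations and start at $(0,\eps/(1-\eps))$ for graphs and at $(0,\teps)$ for maps. The Jacobian is invertible there, so they are the Taylor series of the inverse map.

Finally, $Q'$ and $\tilde Q'$ have non-zero derivatives in $V$ at $V=\frac13$. So $Q$ and $\tilde Q$ have non-zero coefficients of $X^3$. The same then holds for $z(s)$ and for its inverse $s(z)$.\qed

\subsection{Proof of Lemma~\ref{lem:stable}}

Write
\[
(\Cp)^{|\sk|}D^{e(\sk)}=y^N(y\Cp)^{|\sk|}(D/y)^{e(\sk)}.
\]
For fixed $w$, both $y\Cp$ and $D/y$ are power series in $y$ with non-negative coefficients. So $Y_\sk-N$ is a sum of independent non-negative variables, one for each vertex and one for each edge of $\sk$. There are at most $5N$ of them, and at least $N$ belong to edges.

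Their probability generating functions are obtained by normalising $y\Cp$ and $\eps D/y=(s/z)(u/\eps)^2$. These functions are tame, and at $u=0$ they equal $1$ and $Q^{1/2}=(s/z)^{1/3}$. For maps there are only edge variables. They come from $W/y=1/(uw)$, which is proportional to $\teps/u$. The rest of the proof is the same in both models.

Part (i) now follows from Lemma~\ref{lem:change}(iii). By \eqref{eq:transfer}, each summand $U$ satisfies $\prob{U=k}=O(k^{-5/2})$. By tameness,
\[
\log\E e^{i\theta(U-\E U)}=b(u)(-i\theta)^{3/2}+O(\theta^2),
\]
with $b$ continuous in $u$. For vertices, $b(0)=0$. For edges, $b(0)>0$ by Lemma~\ref{lem:change}(iii). An edge variable takes the values $0$ and $1$ with probabilities bounded away from zero. So its characteristic function has modulus at most $\exp(-c|\theta|^{3/2})$ on $[-\pi,\pi]$. Fourier inversion gives (iii), since there $e(\sk)\sim3N$.

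For (ii), split the summands into two groups, each containing about half of the edges. By Fourier inversion, the sum of each group has point probabilities $O(N^{-2/3})$. So we may assume that $d=|j-\E Y_\sk|\ge16N^{2/3}$. If $Y_\sk=j$, then one group deviates from its mean by at least $d/2$, in the direction of $j$. Conditionally on that group, the other takes the required value with probability $O(N^{-2/3})$.

Suppose that $j<\E Y_\sk$. We have $\E e^{-\lambda(U-\E U)}\le\exp(C\lambda^{3/2})$. Taking $\lambda=N^{-2/3}$ bounds the probability of the deviation by $C\exp(-\frac12dN^{-2/3})$, which suffices.

Suppose that $j>\E Y_\sk$, and put $d_0=d/8$. The event that $Y_\sk=j$ and some summand is at least $d_0$ has probability $O(Nd^{-5/2})$, as we see by conditioning on the other summands. For the remaining case, choose $\lambda>0$ with $e^{\lambda d_0}=d_0^{3/2}/N$. Then
\[
\E\big[e^{\lambda U};U<d_0\big]\le1+\lambda\E U+e^{\lambda d_0}d_0^{-2}\,\E[U^2;U<d_0]\le\exp(\lambda\E U+C/N).
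\]
So a group exceeds its mean by $d/2$, with all summands below $d_0$, with probability $O(e^{-\lambda d/2})=O((Nd^{-3/2})^4)$. Both bounds are as required.\qed

\subsection{Proof of Lemma~\ref{lem:maps}}

Let $F(\tilde z,\teps)$ be the sum of $4e(K)$ times \eqref{eq:mapkernel} over all kernel maps $K$ on $S$. Its coefficients in $\tilde z$ are polynomials in $\teps$. For fixed $x$, the operator $y\partial_y$ multiplies the edge weight $1/(x\teps)$ by $(1+\teps)(2+\teps)/\teps^2$. By Theorem~\ref{thm:AG}, $F$ therefore consists of the terms of positive degree in $\tilde z$ of
\[
\frac{\teps^2}{(1+\teps)(2+\teps)}\,y^{h-2}M_S,\qquad\text{where }y=w\tilde z\teps^3.
\]
The omitted terms are finitely many, and their coefficients are rational in $\teps$.

By \eqref{eq:pq}, the functions $p$, $q$ and $\gamma/\teps$ are regular, the last one is non-zero, and $\sqrt\Delta=\gamma(\Lambda/L)^{1/2}$. Hence, for some integer $k$, the series $\teps^kF$ has the continuation property (i) of a regular function. Near $(\tilde r(0),0)$ it behaves as follows.
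\begin{itemize}
\item For $h\ge2$, it is $X^{-(5h-6)/2}$ times a holomorphic function of $(X^{1/2},\teps)$.
\item For $h=1$, it is a holomorphic function of $(X^{1/2},\teps)$.
\item For $h=0$, it is tame. Indeed, $w$ and $y$ are tame, and $\mathrm d(pq\gamma)=q\dd w+p\dd y$.
\end{itemize}
The series $\teps^kF$ is divisible by $\teps^k$ near the origin. By the identity theorem, $F$ itself has these properties. In all three cases the transfer theorem gives, uniformly for small $\teps$,
\[
\tilde r(\teps)^\ell\,[\tilde z^\ell]F=\tau(\teps)\,\ell^{\alpha+1}+O(\ell^{\alpha+3/4}),
\]
with $\tau$ continuous. At $\teps=0$ the series $F$ counts rooted cubic maps, so $\tau(0)=\tau_S$ by Theorem~\ref{thm:Gao}.

It remains to remove the root. Draw a rooted kernel $K$ of excess $\ell$ according to its weight in $F$. Comparing the estimates at $\teps$ and $2\teps$ gives $\E\,2^{\df(K)}\le Ce^{C\teps\ell}$. So $\df(K)/\ell\to0$ in probability. Since $4e(K)=12\ell-4\df(K)$ lies between $4\ell$ and $12\ell$, the lemma follows.\qed

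\subsection{Proof of Lemma~\ref{lem:cut}}

Graphs of Euler genus less than $h$ have weight $O(\ell^{\alpha-5/4})$ by assumption. In all other cases, the kernel $K$ is cellularly embedded in $S$ with face-width less than $k_0$. Choose a non-contractible simple closed curve that meets $K$ in fewer than $k_0$ points, all of them vertices.

At each such vertex, the curve divides the half-edges into two intervals. If one interval has at most one element, push the curve off the vertex to that side. Otherwise, split the vertex into two vertices of degree at least three, joined by an edge that crosses the curve. The curve now crosses edges at $i$ points, where $1\le i<k_0$. The excess is unchanged and the deficiency has not increased.

Cut $S$ along the curve. Add each boundary circle to the graph as a cycle through the loose ends of the edges, and close it with a disc. The new vertices have degree three. We obtain a kernel $K'$ of excess $\ell+i$ with $\df(K')\le\df(K)$. It is cellularly embedded in one of the following:
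\begin{itemize}
\item a surface of Euler genus $h-1$, with one new cycle;
\item a surface of Euler genus $h-2$, with two new cycles;
\item two surfaces of Euler genera $h_1,h_2\ge1$ with $h_1+h_2=h$, each with one new cycle.
\end{itemize}

Apart from the symmetry factor, the weight \eqref{eq:kernel} or \eqref{eq:mapkernel} of $K'$ is at least a constant times that of $K$. For graphs this needs $\vartheta(K')\ge c\vartheta(K)$. That holds because a subdivision of $K'$ is simple if the $O(1)$ new or cut edges are subdivided at least twice and the remaining edges give a simple graph in $K$.

Given $K'$ and one half-edge on each new cycle, there are $O(1)$ ways to trace these cycles, because their vertices have degree three. There are then $O(1)$ ways to glue and to undo the splittings. Counting with labelled half-edges, or labelled flags for maps, accounts for the symmetry factors. A component of excess $j$ has at most $6j$ half-edges.

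By the assumption, or by Lemma~\ref{lem:maps} for maps, the three cases therefore contribute
\[
O(\ell\cdot\ell^{\alpha-5/4}),\qquad O(\ell^2\cdot\ell^{\alpha-5/2}),\qquad
O\Big(\sum_{0<j<\ell+i}j^{5h_1/4-5/2}(\ell+i-j)^{5h_2/4-5/2}\Big).
\]
Neither exponent in the sum equals $-1$, and both are at most $\alpha-\frac14$. Their sum is $\alpha-\frac32$. So all three terms are $O(\ell^{\alpha-1/4})$.\qed

\subsection{Proof of Lemma~\ref{lem:complex}}

First consider planar complex parts with $i$ components. A component of largest excess has excess at least $\ell/i$. So their weight is at most
\[
\frac{C(\ell/i)^{-7/2}}{(i-1)!}\Big(\sum_ja_0(j)\Big)^{i-1}.
\]
Summing over $i$ gives $O(\ell^{-7/2})$. If the other components have total excess more than $R$, one of them has excess more than $R/i$. This gains a factor $O(i\,(R/i)^{-5/2})$, and the case $h=0$ follows.

Let $h\ge1$ and put $\alpha_i=\frac{5i}4-\frac72$. There are at most $h$ non-planar components, and their Euler genera sum to at most $h$. For $i,i'\ge1$,
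\[
\sum_{0<j<\ell}j^{\alpha_i}(\ell-j)^{\alpha_{i'}}
=O\big((\ell^{\alpha_i}+\ell^{\alpha_{i'}}+\ell^{\alpha_i+\alpha_{i'}+1})\log\ell\big)=O(\ell^{\alpha_{i+i'}-1}).
\]
So, unless it is a single component of Euler genus $h$, the non-planar part has weight $O(\ell^{\alpha-1})$ at excess $\ell$. Convolving with the planar weights $O(j^{-7/2})$ preserves this bound, since $\alpha-1>-\frac72$.

A single component of Euler genus $h$, together with a planar part, contributes $O(\ell^\alpha)$. The terms in which the planar part has excess more than $R$ contribute $O(R^{-5/2}\ell^\alpha)+o(\ell^\alpha)$.\qed

\subsection{Proof of Lemma~\ref{lem:order}}

Fix the kernel $K$. In each class of at least two parallel edges that are not loops, at most one edge is not subdivided. Condition on which edges these are. At least $e(K)/2\ge\ell/2$ edges remain, and their numbers of subdivisions are independent shifted geometric variables. So the order contains at least $\ell/2$ independent summands with the characteristic function in \eqref{eq:T1}. Its own characteristic function thus has modulus at most $(1+c\theta^2\eps^{-4})^{-\ell/8}$. Integration gives (i).

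Let $\eps'$ and $y'=y(\eps')$ correspond to $w'=we^{\theta\eps^2}$, where $|\theta|\le\frac14$. Then $\eps'=\Theta(\eps)$. As a function of $\log w$, the quantity $-\log y$ has first derivative $\nu$ and second derivative $(6+o(1))\eps^{-4}$. Therefore
\begin{equation}\label{eq:shift}
\log(y/y')=\theta\eps^2\nu+3\theta^2\big(1+O(|\theta|+\eps)\big).
\end{equation}
Let $N$ be the order of a random connected graph of excess $\ell$ that embeds in $S$. Then $\E e^{\theta\eps^2N}$ is $(y/y')^\ell$ times the ratio of the values of $a_S(\ell)$ at $\eps'$ and $\eps$. This ratio tends to one by Theorem~\ref{thm:conn}.

Taking $\theta=\lambda/\sqrt\ell$ with $\lambda$ fixed shows that $\eps^2(N-\nu\ell)/\sqrt\ell$ converges to a centred normal variable of variance $6$. Its characteristic function at $\lambda$ is dominated by $(1+c\lambda^2)^{-1}$ throughout the period. Fourier inversion gives (ii).\qed

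\subsection{Proof of Lemma~\ref{lem:boltzmann}}

By \eqref{eq:T2}, the characteristic function of the total order of $t\ge c\eps^{-3}$ trees is at most $\exp(-c\min\{\lambda^2,|\lambda|^{3/2}\})$ in modulus at $\theta=\lambda\eps^2$. This gives (i).

For (ii), put $\xi=\eps^2k$. By Cayley's and Stirling's formulas, the expected number of trees of order $k$ is $O(\eps^2\xi^{-5/2}e^{-\xi/2})$. It is asymptotic to $\eps^2\beta_{-1}\xi^{-5/2}e^{-\xi/2}$ for $\xi$ in compact subsets of $(0,\infty)$. So the trees with $\xi>\eta$ converge to the corresponding points of $\Pi$. The smaller trees contribute $O(\sqrt\eta)$ to the variance of the rescaled total order. The expected total order of all trees is $\kb+O(\sqrt{\tb})=\kb+o(\eps^{-2})$. Hence the centred and rescaled total order converges jointly with the points to the compensated sum on level $-1$.

Connected unicyclic graphs of order $k$ have weight $O(k^{-1}e^{-\xi/2})$, and asymptotically $(4k)^{-1}e^{-\xi/2}$ for $\xi$ in compact sets. This gives level $0$, and those with $\xi\le\eta$ contribute $O(\eta)$ to the rescaled expected order.

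The number of components of excess $j\ge1$ is Poisson with mean $a_0(j)=O(j^{-7/2})$, and $a_0(j)\to b_jr_0^j$. By \eqref{eq:kernel}, their kernels are cubic with probability tending to one. Each of the $3j$ edges contributes a number of vertices whose rescaled Laplace transform tends to $(1+2\lambda)^{-1/2}$. So the rescaled order converges to a $\chi^2$ variable with $3j$ degrees of freedom. This gives level $j$ and proves (ii).

For (iii), condition on the components that are not trees. This fixes the required number of trees and their total order. The upper bound follows from (i) and \eqref{eq:poisson}; if fewer than $\tb/2$ trees are required, \eqref{eq:poisson} alone suffices. The bound on the characteristic function turns the convergence of the total order of the trees into a local limit theorem, with a bounded and uniformly continuous density. Multiply by the Poisson local limit theorem and average over the other components, using (ii). This gives the asymptotic formula.\qed

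\subsection{Proof of Lemma~\ref{lem:tilt}}

The weight in question is the product of $\tb^{\,t}/t!$, the weight of all unicyclic parts, the weight of the complex parts of excess $\ell$, and the probability that the three parts have total order $k$. The first two factors together are at most $P\,\prob{t(\Bz)=t}$.

Now change the measure from $w$ to $w'=we^{\theta\eps^2}$. This produces the factor $e^{-\theta\eps^2k}$ and one factor for each part.
\begin{itemize}
\item Each tree gives $\exp(\theta\eps^2\kb/\tb+O(\theta^2\eps^3))$, because its order has variance $O(1/\eps)$.
\item The unicyclic part gives $O(1)$.
\item The weight of the complex parts is replaced by $(y/y')^\ell$ times their weight at $\eps'$. We bound these by \eqref{eq:shift} and Lemma~\ref{lem:complex}.
\end{itemize}
Under the new measure, the total order equals $k$ with probability $O(\eps^2(\ell+1)^{-1/2})$, by Lemma~\ref{lem:order}(i) or Lemma~\ref{lem:boltzmann}(i).\qed

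\subsection{Proof of Proposition~\ref{prop:typical}}

A graph in $\cG_S(n,m)$ with $t=\tb+\delta$ trees has a complex part of excess $\ell=\lb+\delta$.

Suppose first that $\ell<8$ and $t<\tb/2$. Then $\lb\le\tb+8$, and by \eqref{eq:poisson} these graphs have weight $O(Pe^{-c\tb})=o(\Xi)$.

In all other cases we apply Lemma~\ref{lem:tilt} with $k=n$. By \eqref{eq:saddle},
\[
\eps^2\big(\nu\ell+t\kb/\tb-n\big)=(3+o(1))\delta.
\]
Also $t\eps^3=O(1+\ell)$, as $t\le\tb+\ell$. Choosing $\theta=-c\delta/\max\{\ell,\lb\}$ bounds the weight by
\[
CP\,\prob{t(\Bz)=t}\,\eps^2(\ell+1)^{\alpha-1/2}\exp\big(-c\delta^2/\max\{\ell,\lb\}\big).
\]
By \eqref{eq:poisson}, the terms with $|\delta|>\lb/2$ sum to $O(P\tb^{-1/2}\eps^2e^{-c\lb})=o(\Xi)$. Those with $R_1\sigma<|\delta|\le\lb/2$ sum to $O(e^{-cR_1}\Xi)$. Fix $R_1$ so that this is at most $\eta\Xi/4$.

There remain $O(R_1\sigma)$ values of $\delta$. For each of them, $\ell\sim\lb$ and $\prob{t(\Bz)=t}=O(\tb^{-1/2})$. Apply Lemma~\ref{lem:complex} with a small $\eta'$ in place of $\eta$, and let $R_2$ be the resulting constant. Being exceptional in that lemma depends only on the kernel. By Lemma~\ref{lem:order}(i), the graphs with an exceptional complex part therefore have weight $O(R_1\eta'\Xi)$. This is at most $\eta\Xi/4$ if $\eta'$ is small.

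Every other graph consists of a component $H$ of Euler genus $h$ and a planar graph $F$ whose complex part has excess at most $R_2$. Given $F$, the possible $H$ have weight $O(\lb^{\,\alpha-1/2}\eps^2)$, by Theorem~\ref{thm:conn} and Lemma~\ref{lem:order}(i). So the graphs in which $F$ is not $R$-typical have weight at most
\[
CR_1\Xi\max_{|t-\tb|\le R_1\sigma}\prob{\Bz\text{ is not }R\text{-typical}\mid t(\Bz)=t}.
\]
By Lemma~\ref{lem:boltzmann}(ii), this is at most $\eta\Xi/4$ for large $R$.\qed

\section{Discussion and open problems}\label{sec:discussion}

Letting $\eps\to0$ first in Theorem~\ref{thm:conn} shows that the connected cubic multigraphs on $S$ with $2\ell$ vertices, weighted by $1/|\Aut K|$, number $(c_S+o(1))\ell^\alpha r_0^{-\ell}$. For orientable surfaces this is a result of~\cite{FKMS}; the non-orientable case was asked for in~\cite{KMS}.

Theorem~\ref{main4} also shows that the ratio of $|\cG_S(n,m)|$ to the number of planar graphs with the same parameters is asymptotic to a constant times $\lb^{\,5h/4}$. So it is the excess of the giant component, and not its order, that measures the effect of the surface.

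Our proofs need $S$ to be fixed, because we have no control over the dependence on $h$ in Theorem~\ref{thm:AG} and Lemma~\ref{lem:cut}. As the limit does not depend on the surface, it is natural to ask how far this restriction can be relaxed.

\begin{question}
Do the components $H_2,H_3,\dots$ still converge to $\Pi$ whenever $h=o(\lb)$? For which $h$ does $\kb$ remain the correct centring for $n-|H_1|$?
\end{question}

We have also not treated $m=3n-o(n)$, which lies beyond the dense regime of~\cite{CFGMN,GN}. There the planar pieces are rare, so they smooth the count of skeletons much less, and our comparison with maps does not apply as it stands.

\end{document}
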